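# Frozen M-theory Moduli under Parametric Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct non-supersymmetric M-theory backgrounds in which a torus is held at the Planck scale by duality twists and flux, and in which the curvature and scalar masses can be calculated. The first uses the U-duality group proposed by Dine and Silverstein for $T^5$, now acting freely on $AdS_3\times S^3$. All 25 moduli are fixed, and every scalar in the Kaluza–Klein spectrum has $m^2L^2\ge 8$, where $L$ is the AdS radius. The second fixes all 42 moduli of $T^6$ and balances flux against Casimir energy on a flat three-manifold. It gives a parametrically scale-separated $AdS_2$ vacuum with no tachyons and no massless scalars, axions included. We also show that neither mechanism allows more noncompact dimensions.

## 1. Introduction

Can the moduli of M-theory be fixed at the Planck length $l_P$, without supersymmetry, in a background whose stability can be checked?

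Dine and Silverstein [1] proposed fixing them by generalizing asymmetric orbifolds [2] to U-duality. Their models have no small parameter, and they left four questions open:

- Are there light twisted scalars?
- Do tadpoles of massive fields move the vacuum far away?
- Is the orbifold point a minimum?
- Is the curvature small enough for a low-energy theory to exist?

Later work has followed two lines. The first keeps the internal space small. String islands [3] remove every modulus except the dilaton. Baykara, Chen and Vafa [4] use duality symmetry to find isolated critical points for M-theory on tori with antiperiodic fermions; see also [5,6]. Symmetry does not determine the sign of the energy or of the squared masses at these points.

The second line gains control by making all seven internal dimensions large and balancing flux against Casimir energy [7]. Tori are then unstable [8,9], but Aparici, Basile, Bento and Montero [9] found a tachyon-free, scale-separated $AdS_4$ vacuum on a smooth $T^7/\mathbb Z_2^3$. Its holonomy lies in $G_2$ and so preserves a three-form. Axions therefore remain massless in perturbation theory, and no modulus is at the Planck scale.

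In this paper we obtain Planck-scale moduli and parametric control together. For a large flux number $N$ we find the following.

1. M-theory on $T^5$ has a non-supersymmetric $AdS_3\times S^3/\Gamma$ vacuum at the self-dual point of [1], twisted by the duality group of [1]. It has $L\sim N^{1/2}l_P$, and every Kaluza–Klein scalar has $m^2L^2\ge8$ at leading order.
2. M-theory on a Planck-size $T^6$ has a non-supersymmetric $AdS_2\times Y$ vacuum, with $Y$ a smooth flat three-manifold of size $R$. Here $R\sim N^2l_P$ and $L\sim N^5l_P$, and every propagating scalar has positive squared mass.

These backgrounds answer all four questions. We know of no earlier Casimir vacuum of M-theory that is scale-separated and has neither tachyons nor massless scalars. The price is the number of noncompact dimensions, which is smaller than in [1] or [9]. Stability here always means perturbative stability.

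The paper is organized as follows. In §2 we define the backgrounds and bound their dimension. In §3 we construct the two examples, and in §4 we calculate their low-energy physics. We end in §5 with open questions.

## 2. Free Actions and Duality Twists

### 2.1 Defining the orbifold at strong coupling

At any interior point of its moduli space, M-theory on $T^n$ is described at long distances by maximal supergravity in $D=11-n$ dimensions. This holds even when the torus has Planck size.

Take a weakly curved solution $AdS_d\times\widetilde Y$ and a group $\Gamma$ acting freely on $\widetilde Y$. Accompany each $\gamma\in\Gamma$ by a U-duality $u(\gamma)$ that fixes the moduli and the flux. We require $u$ to be a homomorphism, including in its action on fermions. Twists of this kind were introduced and studied in [10–12].

Because U-duality is a gauge symmetry, the quotient is a smooth background carrying a flat gauge bundle. Twisted states must stretch around noncontractible loops of $Y=\widetilde Y/\Gamma$, so they are heavy when $Y$ is large. The light spectrum consists of the invariant supergravity modes. Our physical inputs are only U-duality and the semiclassical expansion.

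### 2.2 How many noncompact dimensions?

Let $n\ge2$. Suppose the torus moduli are constant and stay in a compact set while the size $R$ of $Y$ grows at fixed shape. Then:

- If $Y$ is a spherical space form supported by flux, $d\le3$.
- If $Y$ is flat and is supported at leading order by flux and Casimir energy, $d=2$.

A top-form flux on $Y$ is a single charge vector $q$, and its energy is the moduli-dependent norm of $q$. If this norm is stationary, the complexified duality orbit of $q$ is closed [13]. Some invariant polynomial then separates $q$ from zero.

There are no nonconstant invariants for the $\mathbf{16}$ of $Spin(5,5)$, or for the charges of any one form degree $p\ge2$ in $D=7,8,9$. These are the $\mathbf 5$ and $\mathbf{10}$ of $SL(5)$; the $(\mathbf3,\mathbf1)$, $(\mathbf3,\mathbf2)$ and $(\mathbf1,\mathbf2)$ of $SL(3)\times SL(2)$; and a doublet and/or a singlet of nonzero weight under $SL(2)\times\mathbb R^+$. This list covers every sphere with $d\ge4$, which proves the first statement.

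For flat $Y$ and $d\ge3$, a magnetic $p$-form flux and the Casimir energy contribute to the Einstein-frame potential as
$$V_p\propto R^{-\alpha-2p},\qquad V_C\propto R^{-\alpha-D},\qquad \alpha=\frac{2(D-d)}{d-2}.$$
Stationarity in $R$ gives $(\alpha+D)V=\sum_p(D-2p)V_p$. Thus $V<0$ needs a flux with $2p>D$, as noted in [9]. It also needs $V_p<|V_C|$, which excludes quantized fluxes with $2p<D$ at large $R$.

Since $p\le D-3$, the required flux has $(D,p)=(7,4)$, $(8,5)$, $(9,6)$ or $(9,5)$. In the first three cases it is a top form. It is also the only allowed flux that depends on the $SL(5)$, $SL(3)$ or $SL(2)$ moduli, respectively, so its energy cannot be stationary. With $(9,6)$ excluded, $(9,5)$ alone drives the $\mathbb R^+$ modulus.

In each case the force is invariant under the holonomy, so it acts on moduli that survive the projection. The Casimir energy is independent of those moduli and cannot cancel the force. This proves the second statement.

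## 3. Fixing the Torus: Two Examples

### 3.1 $6d$ Example

The string charges of M-theory on $T^5$ form the lattice $\Gamma^{5,5}$, and the moduli transform as $(\mathbf5,\mathbf5)$ under $SO(5)_L\times SO(5)_R$. At the square self-dual point, the group of [1] is generated by
$$f=(-1,-1,-1,-1,1\,;\,1,1,1,1,1),\qquad g=(1,1,1,1,1\,;\,1,-1,-1,-1,-1).$$
This group fixes the five radii, but it leaves one modulus: the off-diagonal component $e_5^L\otimes e_1^R$ is invariant.

The primitive charge vector along $e_1^R$ is also invariant. We turn on $N$ units of the corresponding three-form flux, which gives $AdS_3\times S^3$ with $L\sim N^{1/2}l_P$. Since the charge has no left component, the self-dual torus solves the attractor equations [14]. The five moduli $e_i^L\otimes e_1^R$ become massive, including the one that $f$ and $g$ miss.

The background has superalgebra $psu(1,1|2)\oplus psu(1,1|2)$. Its fluctuations also carry representations of
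$$Spin(5)_L\times SU(2)_1\times SU(2)_2 ,$$
where the last two factors cover the stabilizer of $e_1^R$ in $SO(5)_R$. Write $(j,\bar\jmath)$ for the spins on $S^3$. The two sets of supercharges transform as $(\frac12,0)\otimes\mathbf2_1$ and $(0,\frac12)\otimes\mathbf2_2$. We lift $f$ and $g$ to the commuting involutions
$$\hat f=\big({\rm diag}(1,1,-1,-1);\,1,\,1\big),\qquad \hat g=(-1;\,1,\,-1).\tag{3.1}$$

Let $\Gamma$ be the binary dihedral group of order 16,
$$\Gamma=\langle r,s\mid r^8=1,\ s^2=r^4,\ srs^{-1}=r^{-1}\rangle .$$
Embed it in the $SU(2)$ isometry group measured by $j$, so that it acts freely on $S^3$. The assignment
$$u(r)=\hat f,\qquad u(s)=\hat g\tag{3.2}$$
respects the relations and defines our first background.

The central element $r^4$ acts as $(-1)^{2j}$ and removes the first set of supercharges. The element $s$ acts as $-1$ on the second set. No supersymmetry survives.

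### 3.2 $5d$ Example

Describe M-theory on $T^6$ as type II on $T^4\times S^1$. Identify $\mathbb R^4$ with the quaternions, with units $\mathbf i,\mathbf j,\mathbf k$. Set $\omega=e^{2\pi\mathbf i/3}$ and $\theta=\omega-\omega^2$. With inner product $2\,{\rm Re}(x\bar y)$, the lattice
$$O=\mathbb Z[\omega]\oplus\mathbb Z[\omega]\,\mathbf j$$
is $A_2\oplus A_2$, and its dual is $O^*=\theta^{-1}O$. We put $T^4$ at the Narain point
$$\Gamma^{4,4}=\{(p_L,p_R)\in O^*\times O^*:\ p_L-p_R\in O\}.$$

Four unit quaternions act by $p_L\to a_1p_La_2^{-1}$ and $p_R\to a_3p_Ra_4^{-1}$. Consider
$$u_1=(\omega,\ \mathbf j,\ \mathbf j,\ 1),\qquad u_2=(\mathbf j,\ \omega,\ \mathbf j\omega,\ 1).\tag{3.3}$$
For $p\in O^*$ we have, modulo $O$,
$$\omega p\equiv p\,\omega\equiv p,\qquad \mathbf j\,p\equiv-p\,\mathbf j .$$
The first relation holds because $\omega-1$ is a unit times $\theta$. The second holds because $\mathbf j$ anticommutes with $\theta$ and $O/\theta O$ is commutative.

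Both elements (3.3) therefore act on $p_L$ and $p_R$, modulo $O$, as left multiplication by $\mathbf j$. They preserve $\Gamma^{4,4}$ and are T-dualities. The quaternions also specify their action on fermions, through $SU(2)^4\subset USp(8)$.

For $Y$ we take the Hantzsche–Wendt manifold $\mathbb R^3/\Gamma$, with $\Gamma$ generated by
$$\gamma_1(x)=(x_1+\tfrac12,\ \tfrac12-x_2,\ -x_3),\qquad \gamma_2(x)=(-x_1,\ x_2+\tfrac12,\ -x_3-\tfrac12).$$
The defining relations are $\gamma_1\gamma_2^2\gamma_1^{-1}=\gamma_2^{-2}$ and $\gamma_2\gamma_1^2\gamma_2^{-1}=\gamma_1^{-2}$. The unit translations are $t_1=\gamma_1^2$, $t_2=\gamma_2^2$ and $t_3=(\gamma_1\gamma_2)^2$. The flat metrics are $\sum R_i^2dx_i^2$, with volume $v=R_1R_2R_3/4$, and $b_1=b_2=0$.

We choose the spin structure $\gamma_1\mapsto\mathbf i$, $\gamma_2\mapsto\mathbf j$. It makes each $t_i$ antiperiodic.

Set $u(\gamma_a)=u_a$. Then
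$$u(t_1)=(\omega^2,-1,-1,1),\quad u(t_2)=(-1,\omega^2,-1,1),\quad u(t_3)=(-1,-1,\omega^2,1).\tag{3.4}$$
The relations of $\Gamma$ hold because $\mathbf j\omega\mathbf j^{-1}=\omega^{-1}$.

Finally, we turn on $N$ units of electric flux for each of the three vectors that couple to momentum, winding and wrapped NS5-branes on $S^1$. These are singlets of the T-duality group of $T^4$, so the twist preserves them.

## 4. Low-energy physics of the models

### 4.1 Spectrum of the $6d$ example

We use the known spectrum of maximal six-dimensional supergravity on $AdS_3\times S^3$ [15,16]. The propagating modes fill short multiplets $[j]\otimes[\bar\jmath]$ with $j,\bar\jmath\ge\frac12$, in these representations of $Spin(5)_L$:

- a $\mathbf5$ for $j=\bar\jmath$;
- an additional singlet for $j=\bar\jmath\ge1$;
- a $\mathbf4$ for $|j-\bar\jmath|=\frac12$;
- a singlet for $|j-\bar\jmath|=1$.

The conformal primaries in $[j]$, labelled by weight $h$, spin and $SU(2)_1$ representation, are
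$$(j,\ j,\ \mathbf1),\qquad(j+\tfrac12,\ j-\tfrac12,\ \mathbf2_1),\qquad(j+1,\ j-1,\ \mathbf1),\tag{4.1}$$
with negative spins omitted. The same holds for $[\bar\jmath]$, with $SU(2)_2$ in place of $SU(2)_1$. A scalar has $h=\bar h$ and $m^2L^2=4h(h-1)$.

In (4.1) the weight and spin differ by an integer. Invariance under $r^4$ therefore forces $h$ to be an integer. It remains to exclude the massless scalars, which have $h=1$.

Define characters of $\Gamma$ by
$$\phi(r)=-1,\quad\phi(s)=1,\qquad\psi(r)=1,\quad\psi(s)=-1,$$
and write $\varepsilon$ for the trivial character. Equations (3.1) and (3.2) give
$$\mathbf5=4\phi+\varepsilon,\qquad\mathbf4=2\psi+2\phi\psi,\qquad\mathbf2_1=2\varepsilon,\qquad\mathbf2_2=2\psi .$$
Spin one of the first $SU(2)$ restricts to $\psi+E$, where $E$ is irreducible of dimension two. The second $SU(2)$ commutes with $\Gamma$. The complete list of scalars with $h=1$ is then:

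| Multiplet | Scalar | Representation of $\Gamma$ |
|---|---|---|
| $[\frac12]\otimes[\frac12]$ | $(0,0)\otimes\mathbf5\otimes\mathbf2_1\otimes\mathbf2_2$ | $16\phi\psi+4\psi$ |
| $[1]\otimes[1]$ | $(1,1)\otimes(\mathbf5+\mathbf1)$ | $3(\psi+E)(4\phi+2\varepsilon)$ |
| $[1]\otimes[\frac12]$ | $(1,0)\otimes\mathbf4\otimes\mathbf2_2$ | $(\psi+E)(4\phi+4\varepsilon)$ |
| $[\frac12]\otimes[1]$ | $(0,1)\otimes\mathbf4\otimes\mathbf2_1$ | $12\psi+12\phi\psi$ |

No row contains the trivial character. Every surviving scalar has $h\ge2$, and so
$$m^2L^2\ge8 .\tag{4.2}$$

### 4.2 Vacuum of the $5d$ example

Let $W_a$ be the doublet of the $a$-th factor of $SU(2)^4$. The supercharges, vectors and scalars decompose as
$$\mathbf8=\bigoplus_aW_a,\qquad\mathbf{27}=\bigoplus_{a<b}W_aW_b\oplus3\cdot\mathbf1,\qquad\mathbf{42}=W_1W_2W_3W_4\oplus\bigoplus_{a<b}W_aW_b\oplus2\cdot\mathbf1 .$$
Every nontrivial summand of $\mathbf{27}$ and $\mathbf{42}$ contains some $W_a$ with $a\le3$. By (3.4), $t_a$ acts on that summand with eigenvalues among $\pm\omega^{\pm1}$. Thus 40 scalars and 24 vectors acquire masses of order $1/R$.

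The three invariant vectors give no scalars, since $b_1(Y)=0$. The only scalar zero modes are the three radii $R_i$ and the two singlets in the $\mathbf{42}$. In particular there are no axions.

The two singlets are the size of $S^1$ and the dilaton. Parametrize them by the masses $e^{\sigma_I}$ of the three charged particles, normalized so that $\sum\sigma_I=0$. Their Lagrangian is that of the five-dimensional STU model,
$$\frac1{2\kappa^2}\Big(\mathcal R-\tfrac12\sum_I(\partial\sigma_I)^2\Big),$$
and the flux energy density is
$$\rho_F=\frac{\mu N^2}{3v^2}\sum_Ie^{2\sigma_I}.\tag{4.3}$$
Here $\kappa^2\sim l_P^3$ and $\mu\sim l_P$ are positive constants. The minimum is at $\sigma_I=0$, where the three masses are equal. All 42 moduli of $T^6$ thus take Planck-scale values independent of $N$.

The average Casimir energy density is given by the method of images [17,18]:
$$\rho_C=-\frac3{8\pi^2v}\sum_{\gamma\ne1}{\rm Str}(\gamma)\int_Y\frac{d^3x\,\sqrt g}{|\gamma x-x|^5}.\tag{4.4}$$
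The supertrace runs over the 256 massless states. These form the representations $\mathbf1,\mathbf8,\mathbf{27},\mathbf{48},\mathbf{42}$ of $USp(8)$, with spins $2,\frac32,1,\frac12,0$.

Let $y_a$ be the trace of $u(\gamma)$ on $W_a$, and let $e_k$ be the elementary symmetric polynomials in the $y_a$. The characters are
$$\chi_8=e_1,\quad\chi_{27}=e_2+3,\quad\chi_{48}=e_3+2e_1,\quad\chi_{42}=e_4+e_2+2 .$$

If $\gamma$ is not a translation, it rotates by $\pi$, and
$${\rm Str}(\gamma)=1-\chi_{27}+\chi_{42}=y_1y_2y_3y_4 .$$
By (3.3) and (3.4), two entries of $u(\gamma)$ then have the form $\pm\omega^k\mathbf j$ and are traceless. These terms vanish.

For a translation by $n\in\mathbb Z^3$, absorb the spin-structure sign $(-1)^{n_1+n_2+n_3}$ into the $y_a$. Then
$${\rm Str}(n)=5-4\chi_8+3\chi_{27}-2\chi_{48}+\chi_{42}=\prod_a(2-y_a).$$
From (3.4), $y_a=2\cos(\pi n_a/3)$ for $a\le3$, and $y_4=2(-1)^{n_1+n_2+n_3}$. No supercharge is invariant under all translations, so supersymmetry is completely broken.

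Define $w(k)=2-2\cos(\pi k/3)$. It has period six and takes the values $1,3,4,3,1,0$ at $k=1,\dots,6$. Write $W(n)=w(n_1)w(n_2)w(n_3)$. Then
$$\rho_C=-\frac{12}{\pi^2}\,{\sum}'\ \frac{W(n)}{\big(\sum_in_i^2R_i^2\big)^{5/2}},\tag{4.5}$$
where the prime restricts to positive $n_i$ with odd sum. Only paths that wind all three directions contribute, which is what will stabilize the shape.

The sum (4.5) is symmetric in the radii. It is therefore stationary, at fixed volume, when $R_i=R$. There
$$\rho_C=-\frac C{R^5},\qquad C=\frac{12A}{\pi^2},\qquad A={\sum}'\,\frac{W(n)}{|n|^5}>0 .$$

Write $R_i=Re^{\xi_i}$ with $\sum\xi_i=0$. The two-dimensional Lagrangian is
$$\frac v{2\kappa^2}\Big[\mathcal R_2+\tfrac23(\partial\ln v)^2-\sum_i(\partial\xi_i)^2-\tfrac12\sum_I(\partial\sigma_I)^2\Big]-v(\rho_F+\rho_C).\tag{4.6}$$
For constant fields the metric equation gives $\rho_F=-\rho_C\equiv\rho$. Since $\rho_F\propto v^{-2}$ and $\rho_C\propto v^{-5/3}$, the $v$ equation gives $\mathcal R_2=-\frac23\kappa^2\rho$. The solution is $AdS_2$, with
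$$R=\frac{16\mu N^2}C,\qquad L^2=\frac3{\kappa^2\rho}=\frac{3R^5}{\kappa^2C}.\tag{4.7}$$
Hence $l_P/R\sim N^{-2}$ and $R/L\sim N^{-3}$. Two-dimensional Casimir vacua of a related kind appear in [19].

### 4.3 Masses in the $5d$ example

The volume is the dilaton of the two-dimensional gravity (4.6) and does not propagate. The potential is stationary in $\xi$ and $\sigma$ for every $v$, so these four fields do not mix with it at quadratic order. Expanding (4.3) gives
$$m_\sigma^2L^2=8 .\tag{4.8}$$

Now consider the shape. Let angle brackets denote an average over $i$ with weights $n_i^2/|n|^2$. The second derivative of one term of (4.5) along $\xi$, divided by that term, is
$$35\langle\xi\rangle^2-10\langle\xi^2\rangle .$$
Averaging over permutations of $n$ turns this into $\frac56(21S-11)\sum\xi_i^2$, where $S=\sum_in_i^4/|n|^4$. Both shape modes therefore have
$$m_\xi^2L^2=-\frac{5B}{2A},\qquad B={\sum}'\ \frac{W(n)\,(21S-11)}{|n|^5}.\tag{4.9}$$

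We now show that $B<0$. The table lists unordered triples. The weight is $W(n)$ times the number of distinct permutations, and the last column is an upper bound on the contribution to $B$.

| $n$ | Weight | $21S-11$ | Upper bound |
|---|---|---|---|
| (1,1,1) | 1 | $-4$ | $-0.256$ |
| (1,2,2) | 27 | $-22/9$ | $-0.271$ |
| (2,2,3) | 108 | $-806/289$ | $-0.252$ |
| (1,3,3) | 48 | $-548/361$ | $-0.046$ |
| (3,3,3) | 64 | $-4$ | $-0.067$ |
| (2,3,4) | 216 | $-1838/841$ | $-0.104$ |
| (1,1,3) | 12 | $412/121$ | $0.102$ |
| (1,2,4) | 54 | $2$ | $0.054$ |
| (1,1,5) | 3 | $572/81$ | $0.006$ |
| (2,2,5) | 27 | $202/121$ | $0.008$ |
| (1,3,5) | 24 | $28/25$ | $0.004$ |

The bounds sum to $-0.822$. We may discard all other negative terms, so only the remaining positive ones need to be bounded.

Let $m$ be the largest entry of $n$, and let $p,q$ be the others. Since $S\le m^2/|n|^2$, a positive term requires $11(p^2+q^2)<10m^2$. For $m\le5$, the only triples of odd sum that satisfy this and are not in the table are $(3,3,5)$ and $(2,4,5)$. Both contribute negatively. Terms with $m=6$ vanish.

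For $m\ge7$, each summand is at most $W(n)H_m(p,q)$, where
$$H_m(p,q)=\frac{\max\big(21m^2/|n|^2-11,\ 0\big)}{|n|^5}.$$
This function is nonincreasing in $p$ and in $q$, and
$$\int_0^\infty\!\!\int_0^\infty H_m\,dp\,dq=\frac\pi{4m^3}\int_1^{21/11}\big(21z^{-7/2}-11z^{-5/2}\big)\,dz<\frac{1.72}{m^3}.$$

The sum of $w(p)$ over odd $p\le k$ is at most $\frac53k$, and over even $p\le k$ it is at most $\frac32k$. Summation by parts bounds each weighted sum of $H_m$ by the corresponding constant times the integral. The parity of $p+q$ is fixed by $m$, so the total constant is either $\frac{25}9+\frac94$ or $2\cdot\frac53\cdot\frac32$. Both are less than $5.03$.

For the sum over $m$, use that $w$ sums to 12 over a period:
$$\sum_{m\ge7}\frac{w(m)}{m^3}\le\sum_{m=7}^{11}\frac{w(m)}{m^3}+12\Big(\frac1{13^3}+\frac1{19^3}+\int_3^\infty\frac{dk}{(6k+1)^3}\Big)<0.0281 .$$
There are three positions for the largest entry, so the tail is below $3\times5.03\times1.72\times0.0281<0.730$. We conclude that
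$$B<-0.09,\qquad\text{and hence}\qquad m_\xi^2>0 .\tag{4.10}$$

All other supergravity scalars have $m^2$ at least of order $1/R^2$. The flux changes this by a relative amount of order $R/L$, so they remain massive.

On a torus, some shape mode is always tachyonic [9]. Following [9], we have evaded this by using holonomy to remove the off-diagonal metric modes. The duality twist does the additional work of removing every axion.

### 4.4 Corrections

Maximal supersymmetry forbids a potential in the local $D$-dimensional action. The higher-derivative couplings are of order one in Planck units, and their effects are suppressed by powers of $l_P$ over the size of the background.

The $6d$ example is locally identical to its supersymmetric cover. The breaking is felt through loops that wind $S^3/\Gamma$, which enter at relative order $(l_P/L)^4$. By (4.2), the resulting tadpoles produce only small shifts.

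In the $5d$ example, the corrections are as follows:

- Flux and curvature change (4.5) at relative order at most $R/L$.
- Higher loops enter at relative order $(l_P/R)^3$.
- The inhomogeneous part of the Casimir stress shifts massive modes by order $\kappa^2\rho R^2\sim(R/L)^2$.
- Planck-mass states winding $Y$ are exponentially suppressed in $R/l_P$.
- An induced charge of order one would move the $\sigma_I$ by order $1/N$.

All of these vanish at large $N$. The constraint $\rho_F+\rho_C=0$ has a simple zero, and the mass matrix (4.8), (4.9) is positive definite. The vacuum and its perturbative stability therefore persist.

## 5. Conclusions and Open Questions

We have found non-supersymmetric backgrounds in which every modulus of $T^5$ or $T^6$ is fixed at the Planck scale. They have no light twisted states, their tadpoles are small, their scalars have positive squared masses, and their curvature can be made arbitrarily small. They attain the two dimension bounds of §2.2.

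We have not shown that the orbifolds of [1], acting trivially on spacetime, are consistent. Our control comes from making the action free. We also expect the vacua to decay nonperturbatively, by nucleating charged strings or particles [20,21], and it would be useful to calculate the rates.

The main open problem is to reach four noncompact dimensions with a Planck-size torus. By §2.2, this needs something beyond flux on a spherical space form, or flux and Casimir energy on a uniformly large flat manifold.

## References

[1] M. Dine and E. Silverstein, "New M-theory Backgrounds with Frozen Moduli," hep-th/9712166.

[2] K. Narain, M. Sarmadi and C. Vafa, Nucl. Phys. B288 (1987) 551.

[3] A. Dabholkar and J. Harvey, "String Islands," hep-th/9809122.

[4] Z. K. Baykara, S. Chen and C. Vafa, "Isolated Critical Points for Scherk-Schwarz Compactifications of M-theory," arXiv:2605.16484.

[5] S. Chen, D. van de Heisteeg and C. Vafa, arXiv:2503.16599.

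[6] Z. K. Baykara and C. Vafa, "A Type IIB Dualifold," arXiv:2609.20915.

[7] G. B. De Luca, N. De Ponti, A. Mondino and A. Tomasiello, arXiv:2212.02511.

[8] M. Aparici, I. Basile and N. Risso, "Instabilities in scale-separated Casimir vacua," arXiv:2507.17802.

[9] M. Aparici, I. Basile, B. Valeixo Bento and M. Montero, "Scale-separated AdS vacua on Riemann-Flat Manifolds," arXiv:2610.27058.

[10] A. Kumar and C. Vafa, "U-manifolds," hep-th/9611007.

[11] O. Ganor, hep-th/9812024.

[12] A. Dabholkar and C. Hull, "Duality Twists, Orbifolds, and Fluxes," hep-th/0210209.

[13] S. Ferrara, R. Kallosh and A. Strominger, hep-th/9508072.

[14] S. Ferrara and R. Kallosh, hep-th/9602136. The closed-orbit criterion used with the attractor condition [13] in §2.2 is due to G. Kempf and L. Ness, "The length of vectors in representation spaces," Lecture Notes in Math. 732 (1979) 233.

[15] F. Larsen, "The Perturbation Spectrum of Black Holes in N=8 Supergravity," hep-th/9805208.

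[16] J. de Boer, "Six-Dimensional Supergravity on $S^3\times AdS_3$ and 2d Conformal Field Theory," hep-th/9806104.

[17] B. Valeixo Bento and M. Montero, arXiv:2507.02037.

[18] G. Dall'Agata and F. Zwirner, arXiv:2507.02339.

[19] N. Arkani-Hamed, S. Dubovsky, A. Nicolis and G. Villadoro, hep-th/0703067.

[20] J. Maldacena, J. Michelson and A. Strominger, hep-th/9812073.

[21] H. Ooguri and C. Vafa, arXiv:1610.01533.
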